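\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{keylemma}[lemma]{Keylemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Aa}{\text{\sl\AA}}
\newcommand{\Zc}{\check Z}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cl}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Optimal degree bounds for the LMO-invariant in rank one]{Optimal degree
bounds for the LMO-invariant of $3$-manifolds of rank one and the Alexander
polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed $3$-manifold with the same LMO-invariant as a manifold
of rank one has rank one itself, and has the same Alexander polynomial and the
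same order of torsion in homology. We find optimal bounds for the number of
terms of the LMO-invariant that are needed to see this. For example, Alexander
polynomials of degree at most~$g$ are separated by the terms of degree at
most~$2g$, but not by those of degree at most~$2g-1$. They are also separated
by any single term of degree at least~$32g$.

\bigskip\noindent
Mathematics Subject Classification (2020): 57K31, 57K16, 57K14.
\end{abstract}

\maketitle

\section*{Introduction}

Le, Murakami and Ohtsuki associate to every closed connected oriented
$3$-manifold~$M$ a series $Z^{LMO}(M)=\sum_n Z_n(M)$ of trivalent graphs
(\cite{LMO}). For homology spheres it contains all rational finite type
invariants (\cite{Le1}). When the rank of~$M$, that is, its first Betti number,
is positive, the series can be expressed by classical invariants. In
rank~$\geq2$ it is a function of Lescop's invariant (\cite{HaB}, \cite{HaT}).
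Garoufalidis and Habegger proved that it is equivalent to the Alexander
polynomial when $H_1(M)=\Z$ (\cite{GaH}), and Lieberum extended this to all
manifolds of rank one (Theorem~1 of~\cite{Lie}).

Let $N$ be the order of the torsion subgroup of~$H_1(M)$. In rank one we
normalize the Alexander polynomial $\Delta(M)\in\Z[t^{\pm1}]$ so that it is
symmetric and takes the value~$N$ at $t=1$. Lieberum's theorem is phrased in
terms of $\nabla(M)=\Delta(M)/N$, and in that form it has to be read with~$N$
fixed: both $S^1\times S^2$ and $(S^1\times S^2)\#\R P^3$ have $\nabla=1$, but
their invariants~$Z_1$ differ by a factor~$2$. Thus the theorem compares
manifolds whose rank and torsion order are known in advance. In this article we
remove both assumptions. Let~$W$ be the $\mathfrak{sl}_2$-weight system. All
$3$-manifolds are closed, connected and oriented.

\begin{theorem}\label{t:main}
Let $M$ have rank one and let $M'$ be an arbitrary $3$-manifold. The following
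are equivalent.
\begin{enumerate}
\item[(a)] $M'$ has rank one and $\Delta(M')=\Delta(M)$.
\item[(b)] $Z^{LMO}(M')=Z^{LMO}(M)$.
\item[(c)] $Z_n(M')=Z_n(M)$ for infinitely many~$n$.
\item[(d)] $W(Z_n(M'))=W(Z_n(M))$ for all~$n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main} follows from two quantitative results. Let $d(M,M')$ be
the least~$n$ with $Z_n(M)\neq Z_n(M')$. The degree of~$\Delta(M)$ is the
largest exponent of~$t$ in it. It is at most the genus of any connected
non-separating oriented surface in~$M$. We write $(N\mid p)\in\{0,\pm1\}$ for
the Legendre symbol.

\begin{theorem}\label{t:sharp}
Let $M$ have rank one, let $M'$ be a $3$-manifold, and let $N,N'$ be their
torsion orders. Let $g,g'\geq1$ be integers and let $p\geq5$ be a prime. Then
the following bounds hold.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|l|c|}
\hline
 & \rank M' & \mbox{Assumption} & d(M,M')\leq\\
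\hline\hline
\mathrm{(i)} & 0 & p\nmid NN' & p-1\\
\hline
\mathrm{(ii)} & 1 & \deg\Delta(M)\leq g,\ \deg\Delta(M')\leq g',\
\Delta(M)\neq\Delta(M') & g+g'\\
\hline
\mathrm{(iii)} & 1 & (N\mid p)\neq(N'\mid p) & (p-1)/2\\
\hline
\mathrm{(iv)} & \geq2 & \deg\Delta(M)\leq g & g+1\\
\hline
\end{array}
$$
In each case $W(Z_n(M))\neq W(Z_n(M'))$ for some~$n$ not exceeding the bound.
Each bound is attained, for all values of the parameters that occur in it.
\end{theorem}

For instance, $S^1\times S^2$ and a torus bundle with $\Delta=t+11+t^{-1}$ have
the same~$Z_1$ and are separated by~$Z_2$. The examples for~(i) have constant
Alexander polynomial, so in that row there is no bound in terms of~$g$. The
second result shows that one homogeneous part of~$Z^{LMO}$ is enough.

\begin{theorem}\label{t:single}
Let $M$ have rank one and $\deg\Delta(M)\leq g$, where $g\geq1$. Assume that
$Z_n(M')=Z_n(M)$ for one integer $n\geq32g$. Then $\rank M'\leq1$. If
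$\rank M'=1$ and $\deg\Delta(M')\leq g$, then $\Delta(M')=\Delta(M)$. If
$\rank M'=0$, then every odd prime $p\leq n-8g$ divides~$NN'$.
\end{theorem}

By Theorem~\ref{t:sharp} the threshold~$32g$ cannot be lowered below~$2g$. Its
order of growth is therefore optimal, but we do not determine the best
constant.

Our starting point is the description of~$Z^{LMO}$ by wheels in~\cite{GaH}
and~\cite{Lie}, where the weight system~$W$ is also used. It shows that
$Z^{LMO}(M)$ is equivalent to the expansion of $\Delta(M)/(t-2+t^{-1})$ at
$t=e^{\sqrt Nh}$. If~$N$ is known, then~$\Delta(M)$ can be read off term by
term, so the problem is to find~$N$. We write the coefficients as moments of a
measure whose continuous part is monotone in~$N$, and apply a classical
positivity argument from the theory of quadrature. Rational homology spheres
are excluded by the integrality of the Ohtsuki series (\cite{Roz},
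\cite{Le2}). The optimality of~(i) rests on the formula of Bar-Natan and
Lawrence for lens spaces (\cite{BNL}).

Section~\ref{s:alex} contains the moment formula, Section~\ref{s:diag} the
facts about diagrams that we need, and Section~\ref{s:univ} the computation
of~$Z^{LMO}$ in positive rank, including its dependence on~$N$. The three
theorems are proven in Section~\ref{s:proofs}.

\section{The Alexander polynomial}\label{s:alex}

For $M$ of rank one, $\Delta(M)$ is the order of the first homology of the
infinite cyclic cover, normalized as above (see Section~1 of~\cite{Lie}). Being
symmetric, it lies in $\Z[z^2]$, where $z^2=t-2+t^{-1}$. The following
realization result is known (see~\cite{Alc}), and the construction goes back to
Levine (\cite{Lev}).

\begin{lemma}\label{l:real}
Every $\Delta\in\Z[z^2]$ with $\Delta|_{t=1}>0$ is the Alexander polynomial of
a manifold of rank one.
\end{lemma}

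\begin{proof}
Write $\Delta=b_0+\sum_{j\geq1}b_j(t^j+t^{-j})$. Start with a trivial knot
$C\subset S^1\times S^2$. For each $j\geq1$ push $|b_j|$ fingers of~$C$ around
the factor~$S^1$, each of them $j$ times, and clasp them with~$C$ with the sign
of~$b_j$. The knot stays null-homotopic. Its lifts $t^j\tilde C\subset
\R\times S^2$ satisfy $\operatorname{lk}(\tilde C,t^j\tilde C)=b_{|j|}$ for
$j\neq0$. Frame~$C$ so that~$\tilde C$ has self-linking~$b_0$. Then~$C$ has
self-linking $\Delta|_{t=1}\neq0$. Hence surgery on~$C$ gives a manifold of rank
one, and the first homology of its infinite cyclic cover is
$\Z[t^{\pm1}]/(\Delta)$.
\end{proof}

Let $\Delta\in\Q[z^2]$ have degree at most~$g$ and let $N=\Delta|_{t=1}>0$.
There is a unique expression
\begin{equation}\label{e:cj}
\Delta=N+z^2\sum_{j=0}^{g-1}c_j\,\frac{t^j+t^{-j}}2,
\end{equation}
and the $c_j$ are integers if $\Delta\in\Z[z^2]$. Define
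$$
\Phi_\Delta(h)=h^2\cdot\left.\frac{\Delta}{z^2}\right|_{t=e^{\sqrt Nh}}
=1+\sum_{k\geq0}\varphi_k\,\frac{h^{2k+2}}{(2k)!}\in\Q[[h^2]].
$$
For every positive integer~$r$ we have
\begin{equation}\label{e:scale}
\Phi_{r\Delta}(h)=\Phi_\Delta(\sqrt r\,h).
\end{equation}
For $y>0$ put $w_N(y)=2y/(e^{2\pi y/\sqrt N}-1)$ and $w_0(y)=0$. Notice that
$w_N(y)$ is strictly increasing in $N\geq0$. We denote the Bernoulli numbers
by~$B_k$ and put $0^0=1$.

\begin{lemma}\label{l:mom}
For all $k\geq0$ we have
\begin{align}
\varphi_k&=\sum_{j=0}^{g-1}c_j(j^2N)^k-N^{k+1}\frac{B_{2k+2}}{2k+2}
\label{e:bern}\\
&=\sum_{j=0}^{g-1}c_j(j^2N)^k-\int_0^\infty(-y^2)^k\,w_N(y)\,dy.\label{e:int}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $1/(e^x-1)=\sum_nB_nx^{n-1}/n!$ gives
$$
\frac1{e^x-2+e^{-x}}=\frac1{x^2}-\sum_{k\geq0}\frac{B_{2k+2}}{2k+2}\,
\frac{x^{2k}}{(2k)!}.
$$
Put $x=\sqrt Nh$. Since $(t^j+t^{-j})/2=\cosh(jx)$, Equation~\eqref{e:cj}
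implies~\eqref{e:bern}. Equation~\eqref{e:int} follows by rescaling~$y$ in the
classical formula
$B_{2n}=(-1)^{n-1}4n\int_0^\infty y^{2n-1}(e^{2\pi y}-1)^{-1}dy$.
\end{proof}

\section{Unitrivalent diagrams and $W$}\label{s:diag}

We work with series of unitrivalent diagrams over~$\Q$ modulo the relations
(AS) and (IHX). Legs are labeled by a finite set of colors, and the product is
the disjoint union. The diagrams without legs span the Hopf
algebra~$\A(\emptyset)$, which is graded by half the number of vertices. A
\emph{strut} is a component without trivalent vertices. For a series~$D$ without
struts let $\cl D\in\A(\emptyset)$ be the sum over all ways of joining the legs
in pairs of equal color, and let $\cl D_n$ be its part of degree~$n$.

Let $\omega_{2k}$ be the wheel with $2k$ legs of one color. Let~$\mathsf H$ be
the tree with two trivalent vertices, each carrying one leg of color~$1$ and one
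of color~$2$. Let~$\mathsf Y$ be the tree with one trivalent vertex and legs of
colors $1,2,3$.

\begin{lemma}\label{l:count}
Suppose that there are $b\geq1$ colors. Let $D\neq0$ be a connected diagram with
$v\geq1$ trivalent vertices and $l$ legs. Then $l\leq bv$. If equality holds,
then, up to sign, $D$ is a wheel~$\omega_{2k}$ and $b=1$, or $D=\mathsf H$ and
$b=2$, or $D=\mathsf Y$ and $b=3$.
\end{lemma}

\begin{proof}
By (AS) no trivalent vertex carries two legs of the same color. Hence
$l\leq bv$, with equality only if every trivalent vertex carries exactly one leg
of each color. This leaves the listed diagrams and the odd wheels, which vanish
by (AS).
\end{proof}

We call a diagram without struts \emph{extremal} if it has $b$ times as many
legs as trivalent vertices. A non-zero diagram is extremal if and only if all
its components are.

Choose a vector $x_i\in\R^3$ for each color~$i$. Define $W(D)$ by placing the
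tensor $\sqrt{-1}\,\det$ at each trivalent vertex of~$D$, placing~$x_i$ at each
leg of color~$i$, and contracting along the edges with the standard scalar
product. The map~$W$ is multiplicative. On~$\A(\emptyset)$ it is the rational
weight system of $\mathfrak{sl}_2\cong\mathfrak{so}_3$, normalized by
$W(\theta)=6$ for $\theta=\cl{\omega_2}$. We have
$$
W(\omega_{2k})=2|x_1|^{2k},\qquad W(\mathsf H)=\pm|x_1\times x_2|^2,\qquad
W(\mathsf Y)^2=-\det(x_1,x_2,x_3)^2,
$$
and we orient~$\mathsf H$ so that the sign is~$+$.

\begin{lemma}\label{l:W}
Let $e_k,c\in\Q$. The number $W(\cl D_n)/(2n+1)!!$ is equal to
\begin{enumerate}
\item the coefficient of $h^{2n}$ in $\exp(2\sum_ke_kh^{2k})$, if
$D=\exp(\sum_ke_k\omega_{2k})$;
\item $(2c)^n$, if $D=\exp(c\mathsf H)$;
\item $(-c^2)^n$, if $D=\exp(c\mathsf Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Wick's formula, $W(\cl D)$ is, degree by degree, the expectation of~$W(D)$
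for independent standard Gaussian vectors~$x_i$. The $2n$-th moment of the
length of such a vector in dimension $3$, $2$, $1$ is $(2n+1)!!$, $2^nn!$,
$(2n-1)!!$, respectively. Take the component of~$x_2$ orthogonal to~$x_1$, and
the component of~$x_3$ orthogonal to both. We see that $|x_1|^{2n}$,
$|x_1\times x_2|^{2n}$ and $\det(x_1,x_2,x_3)^{2n}$ have expectations
$(2n+1)!!$, $(2n+1)!!\,2^nn!$ and $(2n+1)!!\,(2n)!$. The three formulas follow.
\end{proof}

\section{The LMO-invariant and the \AA rhus invariant}\label{s:univ}

Let $M$ be obtained by surgery on a framed link $L\subset S^3$ whose linking
matrix $(l_{ij})$ has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues.
Let~$\nu$ be the Kontsevich integral of the trivial knot, and let $\Zc(L)$ be
the Kontsevich integral of~$L$ with a copy of~$\nu$ added to each component. Let
$O_\pm$ be the trivial knot with framing~$\pm1$. In the quotient
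$\A_{\leq n}(\emptyset)$ by the diagrams of degree~$>n$ one defines
$$
\Omega_n(M)=\iota_n(\Zc(O_+))^{-\sigma_+}\,\iota_n(\Zc(O_-))^{-\sigma_-}\,
\iota_n(\Zc(L)),
$$
and $Z_n(M)$ is the part of degree~$n$ of~$\Omega_n(M)$. About~$\iota_n$ we only
need to know that it is linear, that it involves finitely many degrees, and that
$\iota_n(\Zc(O_+))$ has constant term~$(-1)^n$. The series $Z^{LMO}(M)$ is
group-like (\cite{LMO}).

Cut the components of~$L$ open and apply the inverse~$\sigma$ of the
symmetrization map to~$\Zc(L)$. The result is the product of an exponential of
struts, given by the linking matrix, with an exponential~$P$ of connected
diagrams other than struts. If $(l_{ij})$ has an inverse $(l^{ij})$, then
$\Aa_0(L)$ is the sum over all ways of joining the legs of~$P$ in pairs, where a
pair of colors $i,j$ has weight~$-l^{ij}$. The \AA rhus invariant is
$$
\Aa(M)=\Aa_0(O_+)^{-\sigma_+}\Aa_0(O_-)^{-\sigma_-}\Aa_0(L).
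$$
It is multiplicative under connected sums, and $\log\Aa(M)$ is a series of
connected graphs. Carrying along a further component on which no surgery is
performed, one obtains the invariant $\Aa(K)$ of a knot $K\subset M$
(\cite{BGRT2}, Section~3 of~\cite{Lie}). We use the following results.

\begin{fact}\label{f:qhs}
Let $Y$ be a rational homology sphere and $m=|H_1(Y)|$.
\begin{enumerate}
\item We have $\Omega_n(Y)=m^n\Aa(Y)$ in $\A_{\leq n}(\emptyset)$. In
particular $Z_n(Y)=m^n\Aa_n(Y)$, where $\Aa_n$ is the part of degree~$n$
{\rm(\cite{BGRT3}, Section~5)}.
\item Put $q=e^{s/2}$. Then $\sum_nW(\Aa_n(Y))s^n$ is $m$ times the Ohtsuki
series of~$Y$ {\rm(\cite{Oht}, \cite{KLO})}, and this series lies in
$\Z[\frac1{2m}][[q-1]]$ {\rm(\cite{Roz}; \cite{Le2}, Corollary~0.3)}.
\item For every connected trivalent graph~$\Gamma$ and either sign there is an
integral homology sphere with $\log\Aa=\pm\Gamma+$ terms of higher degree
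{\rm(\cite{Le1}; \cite{Gar}, proof of Theorem~2)}.
\item There are elements $V_k\in\A(\emptyset)$ of degree~$k$
$(k=1,2,4,6,\ldots)$ such that for all $m\geq1$ the lens space~$Y_m$ obtained
by $m$-surgery on the trivial knot satisfies
$$
\log\Aa(Y_m)=\frac{(m-1)(m-2)}m\,V_1+\sum_{k=2,4,\ldots}(m^{-k}-1)V_k
$$
{\rm(\cite{BNL}, Proposition~5.1)}.
\end{enumerate}
\end{fact}

In Part~(4) we have $V_1=-\theta/48$, and $V_2+V_4+\cdots$ is the logarithm of
the pairing of the wheels element with itself. The next fact is Theorem~2
of~\cite{Lie}, applied to~$K$ and to the trivial knot, and combined with
Equation~(2) and Lemmas~8 and~9 of that paper.

\begin{fact}\label{f:wheels}
Let $M$ be obtained by surgery on a null-homologous $0$-framed knot~$K$ in a
rational homology sphere. The part of $\sigma(\nu\#\Aa(K))$ that consists of
products of wheels is $\exp(\sum_ka_k\omega_{2k})$, where
$\exp(-2\sum_ka_kh^{2k})=h^2\cdot(\nabla(M)/z^2)|_{t=e^h}$.
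\end{fact}

For a $3$-manifold~$M$ of any rank define the series
$F_M=1+\sum_{k\geq1}f_k(M)h^{2k}$ by
\begin{equation}\label{e:F}
\frac1{F_M}=\sum_{n\geq0}\frac{W(Z_n(M))}{(2n+1)!!}\,h^{2n}.
\end{equation}
The rational numbers $f_1(M),\ldots,f_n(M)$ and $W(Z_1(M)),\ldots,W(Z_n(M))$
determine each other. We call $f_{k_1}\cdots f_{k_r}$ a \emph{monomial of
weight} $k_1+\cdots+k_r$.

\begin{lemma}\label{l:mono}
If $Z_n(M)=Z_n(M')$, then every monomial of weight~$n$ takes the same value
on~$M$ and~$M'$.
\end{lemma}

\begin{proof}
By~\eqref{e:F} the monomial is a fixed linear combination of products
$W(Z_{j_1})\cdots W(Z_{j_l})$ with $j_1+\cdots+j_l=n$. Since $Z^{LMO}$ is
group-like, $Z_{j_1}\otimes\cdots\otimes Z_{j_l}$ is a homogeneous component of
an iterated coproduct of~$Z_n$.
\end{proof}

The next proposition rests on the counting arguments of \cite{GaH},
\cite{HaB}, \cite{HaT} and~\cite{Lie}. We give a proof because we need the exact
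dependence on the torsion order.

\begin{prop}\label{p:formula}
Let $M$ have rank $b\geq1$.
\begin{enumerate}
\item If $b=1$, then $F_M=\Phi_{\Delta(M)}$ and
$$
Z^{LMO}(M)=\Big\langle\exp\sum_ke_k\omega_{2k}\Big\rangle,\quad\mbox{where}\quad
\sum_ke_kh^{2k}=-\frac12\log\Phi_{\Delta(M)}.
$$
\item If $b\geq2$, then $F_M=1+\lambda h^2$ for some $\lambda\in\Q$. If
moreover $M$ is a connected sum of copies of $S^1\times S^2$, then
$Z^{LMO}(M)=1$.
\item We have $\log Z^{LMO}(S^1\times S^2)=-2V_1+V_2+V_4+V_6+\cdots$.
\end{enumerate}
\end{prop}

\begin{proof}
After handle slides, $M$ is given by surgery on a link $L'\cup L''$ with linking
matrix $\Lambda\oplus0$, where $L''$ has $b$ components and $|\det\Lambda|=N$.
For $m\geq1$ let~$M_m$ be the manifold obtained when all framings of~$L''$ are
changed to~$m$. Then $|H_1(M_m)|=Nm^b$, so Fact~\ref{f:qhs}(1) gives
\begin{equation}\label{e:poly}
\Omega_n(M_m)=N^nm^{bn}\Aa(M_m)\quad\mbox{in }\A_{\leq n}(\emptyset).
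\end{equation}
We show that both sides are polynomials in~$m$ and compare them at $m=0$.

In each degree the Kontsevich integral is a polynomial in the framings. Hence
the left side is a polynomial, and its value at~$0$ is
$\iota_n(\Zc(O_+))^{-b}\,\Omega_n(M)$.

To compute $\Aa(M_m)$, first join the legs that belong to~$L'$ and multiply by
the normalizing factors for~$\Lambda$. This gives an exponential~$R_m$ of
connected diagrams other than struts, with legs of $b$ colors and with
coefficients that are polynomials in~$m$. If $R_m^{(2j)}$ is the part with $2j$
legs, then
$$
\Aa(M_m)=\Aa_0(O_+)^{-b}\sum_{j\geq0}(-1/m)^j\big\langle R_m^{(2j)}\big\rangle.
$$
Only diagrams with at most $2n$ trivalent vertices contribute to
$\A_{\leq n}(\emptyset)$. By Lemma~\ref{l:count} they satisfy $j\leq bn$, with
equality only for extremal diagrams with exactly $2n$ trivalent vertices.
Let~$E$ be the extremal part of~$R_0$. Then the right side of~\eqref{e:poly} is
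a polynomial whose value at~$0$ is $(-1)^{bn}N^n\cl E_n$. This value is
homogeneous of the top degree~$n$, and $\iota_n(\Zc(O_+))$ has constant
term~$(-1)^n$. We conclude that
\begin{equation}\label{e:limit}
Z_n(M)=N^n\cl E_n=(-1)^{bn}Z_n(M_m)|_{m=0}.
\end{equation}

If $b=1$, then $L''$ is a null-homologous $0$-framed knot~$K$ in the rational
homology sphere given by~$L'$, and $R_0=\sigma(\nu\#\Aa(K))$. By
Lemma~\ref{l:count} and Fact~\ref{f:wheels} we have
$E=\exp(\sum_ka_k\omega_{2k})$. The factor~$N^n$ in~\eqref{e:limit}
replaces~$a_k$ by $e_k=N^ka_k$, that is, it replaces~$h$ by~$\sqrt Nh$. This
proves the formula for $Z^{LMO}(M)$, and Lemma~\ref{l:W}(1) gives
$F_M=\Phi_{\Delta(M)}$.

If $b=2$, $b=3$ or $b\geq4$, then~$E$ has the form $\exp(c\mathsf H)$,
$\exp(c\mathsf Y)$ or~$1$, respectively. By Lemma~\ref{l:W}, $1/F_M$ is a
geometric series in~$h^2$. For a trivial link, $R_0$ contains no trees, so
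$E=1$. This proves~(2).

For $M=S^1\times S^2$ we can take $M_m=Y_m$. By Fact~\ref{f:qhs},
$$
\log Z^{LMO}(Y_m)=(m-1)(m-2)V_1+\sum_{k=2,4,\ldots}(1-m^k)V_k,
$$
so~(3) follows from~\eqref{e:limit}.
\end{proof}

In particular, for manifolds of rank one the terms $Z_1,\ldots,Z_n$ are
determined by $f_1,\ldots,f_n$, and they vanish if $f_1=\cdots=f_n=0$.

\section{Proofs of Theorems~\ref{t:main}, \ref{t:sharp} and~\ref{t:single}}
\label{s:proofs}

Throughout this section $M$ has rank one and torsion order~$N$. We first
compare~$M$ with manifolds of positive rank.

\begin{keylemma}\label{kl}
Let $g,g'\geq1$ and $\deg\Delta(M)\leq g$. Assume that either $M'$ has rank one
and $\deg\Delta(M')\leq g'$, or $M'$ has rank~$\geq2$ and $g'=1$.
\begin{enumerate}
\item If $f_k(M)=f_k(M')$ for $1\leq k\leq g+g'$, then $M'$ has rank one and
$\Delta(M')=\Delta(M)$.
\item If $f_k(M)=f_k(M')$ for $2(g+g')-3$ integers $k\geq2$ of the same parity,
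then $M'$ has rank one and $f_k(M)=f_k(M')$ for all $k\geq2$.
\end{enumerate}
\end{keylemma}

\begin{proof}
Let $\kappa$ be the torsion order of~$M'$ if $M'$ has rank one, and let
$\kappa=0$ otherwise. Define a linear form~$\ell$ on~$\R[u]$ by
$$
\ell(u^k)=(2k)!\,\big(f_{k+1}(M)-f_{k+1}(M')\big).
$$
The set $A=\{j^2N:0\leq j<g\}\cup\{j^2\kappa:0\leq j<g'\}$ consists of~$0$ and
of $r\leq g+g'-2$ positive numbers. By Proposition~\ref{p:formula} and
Equation~\eqref{e:int} there are numbers~$\gamma_a$ such that for all
$P\in\R[u]$
\begin{equation}\label{e:ell}
\ell(P)=\sum_{a\in A}\gamma_aP(a)
-\int_0^\infty P(-y^2)\big(w_N(y)-w_\kappa(y)\big)\,dy.
\end{equation}
If $\kappa\neq N$, then $w_N-w_\kappa$ has no zero. This has the following
consequence.
\begin{itemize}
\item[$(*)$] If $\ell(P)=0$ for some $P\neq0$ that vanishes on~$A$ and does not
change sign on the negative axis, then $\kappa=N$.
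\end{itemize}
When $\kappa=N$, the manifold~$M'$ has rank one, the integral
in~\eqref{e:ell} vanishes, and $\gamma_{j^2N}=c_j-c_j'$. Here $c_j$ and $c_j'$
are the coefficients of $\Delta(M)$ and $\Delta(M')$ in~\eqref{e:cj}.

(1) By assumption $\ell$ vanishes in degree $\leq g+g'-1$. Apply $(*)$ to
$P=\prod_{a\in A}(a-u)$, which has degree $r+1\leq g+g'-1$. We get $\kappa=N$.
By Lagrange interpolation on~$A$ all~$\gamma_a$ vanish. Hence
$\Delta(M')=\Delta(M)$.

(2) Choose $2r+1$ of the given integers~$k$. The corresponding powers~$u^{k-1}$
have a non-zero linear combination~$P$ that vanishes to second order at the $r$
positive elements of~$A$, because these are only $2r$ linear conditions. We have
$P(0)=0$ and $\ell(P)=0$. By Descartes' rule of signs, $P$ has at most $2r$
positive zeros, counted with multiplicity. So~$P$ does not change sign on the
positive axis. Since~$P$ is even or odd, it does not change sign on the negative
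axis either, and $(*)$ gives $\kappa=N$.

Now $\sum_{a>0}\gamma_aa^{k-1}=0$ for at least $r$ values of~$k$. The
corresponding $r\times r$-matrix $(a^{k-1})$ is invertible, because a non-zero
polynomial with at most $r$ terms has fewer than $r$ positive zeros. Hence
$\gamma_a=0$ for $a>0$, and $\ell(u^{k-1})=0$ for all $k\geq2$.
\end{proof}

Next we compare $M$ with rational homology spheres. Let $\Z_{(p)}$ be the ring
of rational numbers whose denominator is prime to~$p$.

\begin{lemma}\label{l:zero}
Let $Y$ be a rational homology sphere, let $p$ be an odd prime that does not
divide $N|H_1(Y)|$, and let $\zeta=\pm1$. Then $f_k(Y)\neq\zeta^kf_k(M)$ for some
$k\leq p-1$.
\end{lemma}

\begin{proof}
Put $S_M(s)=\sum_nW(Z_n(M))s^n$ and define~$S_Y$ in the same way. Let
$q=e^{s/2}$ and let~$\mathcal U$ be the multiplicative group
$1+(q-1)\Z_{(p)}[[q-1]]$. It is preserved by the substitutions $q\mapsto q^m$ for
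$m\in\Z$. Therefore Parts~(1) and~(2) of Fact~\ref{f:qhs} imply
$S_Y(\zeta s)\in\mathcal U$.

Let $G:\Q[[h^2]]\to\Q[[s]]$ be given termwise by $G(h^{2n})=(2n-1)!!\,s^n$. By
Equation~\eqref{e:F} and Proposition~\ref{p:formula} we have, with
$t=e^{\sqrt Nh}$,
$$
sS_M(s)=G(h^2/F_M)=G\big(z^2/\Delta(M)\big)=\sum_{k\geq1}\beta_k\,G(z^{2k}),
$$
where $\beta_k\in\Z[1/N]$ and $\beta_1=1/N$. Expanding in~$h$ gives
$G(t^j+t^{-j})=2q^{j^2N}$. Thus $G(z^{2k})$ lies in~$\Z[q]$. It is divisible
by~$s^k$, hence by $(q-1)^k$. Moreover $G(z^2)=2(q^N-1)$. Since $s=2\log q$, we
obtain
$$
S_M(s)=\frac{q-1}{\log q}\;U\qquad\mbox{with }U\in\mathcal U.
$$
If the lemma were false, then $S_Y(\zeta s)\equiv S_M(s)$ modulo~$s^p$. Then
$\log q/(q-1)$ would be congruent modulo $(q-1)^p$ to the element
$U/S_Y(\zeta s)$ of~$\mathcal U$. This is impossible, because its coefficient of
$(q-1)^{p-1}$ is~$1/p$.
\end{proof}

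\begin{proof}[Proof of the bounds in Theorem~\ref{t:sharp}]
By~\eqref{e:F} it suffices to find~$k$, not exceeding the bound, with
$f_k(M)\neq f_k(M')$. For~(i) this is Lemma~\ref{l:zero}, and for~(ii) and~(iv)
it is Keylemma~\ref{kl}(1). For~(iii) take $k=(p-3)/2$ in~\eqref{e:bern}. The
$c_j$ are integers, and $pB_{p-1}\equiv-1\pmod p$ by the theorem of von Staudt
and Clausen. Hence we have in~$\Z_{(p)}$
$$
p\,(p-3)!\,f_{(p-1)/2}(M)\equiv-N^{(p-1)/2}\equiv-(N\mid p)\pmod p.
$$
The same congruence holds for~$M'$, so $f_{(p-1)/2}(M)\neq f_{(p-1)/2}(M')$.
\end{proof}

\begin{proof}[Proof that the bounds are attained]
In each case we construct a pair that satisfies the assumption and whose
LMO-invariants agree in all degrees below the bound.

(ii) The $g+g'-1$ numbers $j^2$ ($0\leq j<g$) and $2j^2$ ($1\leq j<g'$) are
distinct. Therefore the Vandermonde system
$$
\sum_{j=0}^{g-1}c_j(j^2)^k-\sum_{j=1}^{g'-1}c_j'(2j^2)^k
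=(1-2^{k+1})\frac{B_{2k+2}}{2k+2}\qquad(0\leq k\leq g+g'-2)
$$
has a rational solution. Put $c_0'=0$. Define $\Delta$ and $\Delta'$
by~\eqref{e:cj} with these coefficients and with the values $1$ and~$2$ at
$t=1$. By~\eqref{e:bern} the series $\Phi_\Delta$ and $\Phi_{\Delta'}$ agree
modulo $h^{2(g+g')}$. Choose $r\geq1$ such that $r\Delta$ and $r\Delta'$ are
integral, and realize these two different polynomials by manifolds $M$ and~$M'$
(Lemma~\ref{l:real}). By~\eqref{e:scale} and Proposition~\ref{p:formula} we have
$Z_n(M)=Z_n(M')$ for $n<g+g'$.

(iv) In the same way solve
\begin{equation}\label{e:triv}
\sum_{j=0}^{g-1}c_j(j^2)^k=\frac{B_{2k+2}}{2k+2}\qquad(0\leq k<g),
\end{equation}
define~$\Delta$ by~\eqref{e:cj} with value~$1$ at $t=1$, and realize an integral
multiple $r\Delta$ by a manifold~$M$. Then $Z_n(M)=0$ for $1\leq n\leq g$.
For~$M'$ take the connected sum of any number $b\geq2$ of copies of
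$S^1\times S^2$.

(iii) Take $g=(p-3)/2$ in~\eqref{e:triv}. The right sides lie in~$\Z_{(p)}$ by
the theorem of von Staudt and Clausen, and the numbers~$j^2$ are distinct
modulo~$p$. So $c_j\in\Z_{(p)}$, and~$r$ can be chosen prime to~$p$. Let $a>0$ be
a quadratic non-residue modulo~$p$. Realize $r\Delta$ and $ar\Delta$ by
manifolds $M$ and~$M'$. Their torsion orders $r$ and~$ar$ have different
Legendre symbols, and for both of them $Z_n=0$ for $1\leq n<(p-1)/2$.

(i) In this part we discard all graphs of degree $>p-2$. Let~$\mathcal P$ be the
finite-dimensional space spanned by the connected graphs of positive degree. Let
$\mathcal G\subset\mathcal P$ be the set of elements $\log\Aa(Y)$, where~$Y$
runs through the rational homology spheres with $p\nmid|H_1(Y)|$. It
contains~$0$ and is closed under addition.

We claim that~$\mathcal G$ is a group. By Fact~\ref{f:qhs}(3) and descending
induction on the degree, every element of~$\mathcal P$ is a combination of
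elements of~$\mathcal G$ with non-negative rational coefficients. So for
$v\in\mathcal G$ there is an integer $a\geq1$ with $-av\in\mathcal G$, and then
$-v=-av+(a-1)v\in\mathcal G$.

The elements $\log\Aa(Y_m)$, $1\leq m<p$, lie in~$\mathcal G$. By
Fact~\ref{f:qhs}(4) they are combinations of $V_1,V_2,V_4,\ldots,V_{p-3}$. The
columns of the coefficient matrix are the functions
$$
m\longmapsto m-3+2m^{-1}\qquad\mbox{and}\qquad m\longmapsto m^{-k}-1\quad
(k=2,4,\ldots,p-3).
$$
They are linearly independent modulo~$p$. Indeed, the characters $m^{-k}$,
$0\leq k\leq p-2$, of $(\Z/p)^\times$ are independent, and
$m\equiv m^{-(p-2)}$. Since $p\geq5$, each of $m^{-1},m^{-2},m^{-4},\ldots,
m^{-(p-3)}$ occurs in exactly one column. Thus the matrix has a left inverse
over~$\Z_{(p)}$. As~$\mathcal G$ is a group, there is an integer $r\geq1$ prime
to~$p$ with $rV_k\in\mathcal G$ for $k=1,2,4,\ldots,p-3$.

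Consequently there is a rational homology sphere~$M'$, with $N'=|H_1(M')|$ prime
to~$p$, such that
$$
\log\Aa(M')=-2rV_1+r^2V_2+r^4V_4+\cdots+r^{p-3}V_{p-3}.
$$
By Proposition~\ref{p:formula}(3) and Fact~\ref{f:qhs}(1) this means that
$Z_n(M')=(rN')^nZ_n(S^1\times S^2)$ for $n\leq p-2$. The manifold
$M=(S^1\times S^2)\#Y_{rN'}$ has $\Delta(M)=N=rN'$, which is prime to~$p$.
By~\eqref{e:scale} and Proposition~\ref{p:formula}(1) it satisfies
$Z_n(M)=(rN')^nZ_n(S^1\times S^2)$ for all~$n$. Hence $d(M,M')=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Apply Keylemma~\ref{kl}(2) to~$M$ and to the connected sum of two copies of
$S^1\times S^2$, for which all~$f_k$ vanish. It shows that $f_k(M)=0$ for at
most $2g-2$ integers $k\geq2$ of each parity. Put $c=8g-4$, so that $n\geq4c$.
For $j\geq c$ there are $j-3>2(4g-4)$ integers~$k$ with $2\leq k\leq j-2$.
Therefore we can choose a monomial $\mu_j=f_kf_{j-k}$ of weight~$j$ with
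$\mu_j(M)\neq0$.

For $c\leq j\leq n-c$ put $\rho_j=\mu_j(M')/\mu_j(M)\in\Q$. Lemma~\ref{l:mono},
applied to $\mu_j\mu_{n-j}$, gives $\rho_j\rho_{n-j}=1$. Applied to
$\mu\,\mu_{n-j}$ it then gives
\begin{equation}\label{e:rho}
\mu(M')=\rho_j\,\mu(M)\qquad\mbox{for every monomial $\mu$ of weight $j$.}
\end{equation}
In particular $\rho_{i+j}=\rho_i\rho_j$ whenever $i,j\geq c$ and $i+j\leq n-c$.

Let $\zeta=\rho_{c+1}/\rho_c$. For $c\leq j<n-2c$ we have
$\rho_{j+1}\rho_c=\rho_j\rho_{c+1}$, so $\rho_{j+1}=\zeta\rho_j$. Since
$2c\leq n-2c$, this implies $\rho_c^2=\rho_{2c}=\zeta^c\rho_c$. Hence
$\rho_j=\zeta^j$ for $c\leq j\leq n-2c$. This range contains $\lfloor n/2\rfloor$
and $\lceil n/2\rceil$, so $\zeta^n=1$. As~$\zeta$ is rational, $\zeta=\pm1$. The
relation $\rho_j\rho_{n-j}=1$ now gives $\rho_j=\zeta^j$ for all
$c\leq j\leq n-c$. Apply~\eqref{e:rho} to~$f_k$ if $k\geq c$, and to $f_k\mu_c$
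if $k<c$. We obtain
\begin{equation}\label{e:zeta}
f_k(M')=\zeta^kf_k(M)\qquad(1\leq k\leq n-c).
\end{equation}

If $M'$ has rank zero, the assertion follows from~\eqref{e:zeta} and
Lemma~\ref{l:zero}. Suppose that $M'$ has rank~$\geq2$, or rank one and
$\deg\Delta(M')\leq g$. Since $n-c>24g$, Equation~\eqref{e:zeta} gives
$f_k(M')=f_k(M)$ for at least $12g$ even values of~$k$. By Keylemma~\ref{kl}(2),
$M'$ has rank one and $f_k(M')=f_k(M)$ for all $k\geq2$. There is an odd~$k$ with
$3\leq k\leq n-c$ and $f_k(M)\neq0$, so $\zeta=1$. Thus $f_1(M')=f_1(M)$ as well,
and Keylemma~\ref{kl}(1) shows that $\Delta(M')=\Delta(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:formula}(1) shows that (a) implies~(b), and (b) clearly
implies (c) and~(d). If (a) fails, then one of the rows (i), (ii), (iv) of
Theorem~\ref{t:sharp} applies for suitable $p,g,g'$, so (d) fails. Finally
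assume~(c). Choose $g\geq1$ that bounds the degree of~$\Delta(M)$, and also that
of~$\Delta(M')$ if $M'$ has rank one. Theorem~\ref{t:single} applies with
arbitrarily large~$n$. It excludes $\rank M'\geq2$, and it excludes $\rank M'=0$
because $NN'$ has only finitely many prime divisors. So $M'$ has rank one and
$\Delta(M')=\Delta(M)$.
\end{proof}

\end{document}
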